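# A Short Proof of Lupton's Formality Criterion for Halperin's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupton showed that a positively elliptic space $F$ satisfies Halperin's conjecture exactly when every fibration with fibre $F$ over a formal base has formal total space, and that it suffices to test odd spheres. We give a short proof of this theorem (Theorem 3.3). In one direction, we lift the relations of $H^*(F)$ and form their Koszul complex. In the other, we kill the class of the sphere with one polynomial variable, which uses no property of the fibre beyond finite-dimensional cohomology (Proposition 3.2). We also shorten the proof of Lupton's computation of rational category over a wedge of odd spheres (Theorem 4.3).

## §1 — Introduction

Throughout, cohomology has rational coefficients, and spaces are simply connected CW complexes of finite rational type. As in [Lu], *fibration* means rational fibration, so the fibre is prescribed only up to rational homotopy equivalence. A fibration $F\xrightarrow{j}E\xrightarrow{p}B$ is *totally non-cohomologous to zero* (TNCZ) when $j^*$ is surjective. A space $F$ is *positively elliptic* when $H^*(F)$ and $\pi_*(F)\otimes\mathbb Q$ are finite-dimensional and $\chi(F)>0$.

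**1.1 Conjecture (Halperin).** *Every fibration with positively elliptic fibre is TNCZ.*

Lupton [Lu, Th. 3.4] proved that, for each fixed $F$, the conjecture is equivalent to formality of $E$ whenever $B$ is formal, and also to formality of $E$ whenever $B$ is an odd sphere. His argument normalizes the model of the fibration by inductive changes of basis, guided by the bigraded model of $F$. It also calls on the formality criterion of [D-G-M-S] and on a theorem of Meier [Me]. The proof given here needs no change of basis, no second grading and no formality criterion. The part of Meier's theorem that we require is proved as well.

The rest of this section recalls the background and the related literature. Section 2 contains two lemmas, and Section 3 proves the main theorem. Section 4, which is independent of Section 3, treats the other principal result of [Lu].

We use the following description of the fibres, due to Halperin ([Ha]; see also [Fé-Ha-Th, §32]). A positively elliptic space $F$ has minimal model
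$$\Lambda V=\mathbb Q[x_1,\dots,x_m]\otimes\Lambda(y_1,\dots,y_m),\qquad dx_i=0,\quad dy_i=f_i\in\mathbb Q[x],$$
where the $x_i$ have even degree, the $y_i$ have odd degree, and the $f_i$ form a regular sequence. Thus
$$\rho:\Lambda V\longrightarrow H:=\mathbb Q[x]/(f_1,\dots,f_m),\qquad x_i\mapsto[x_i],\quad y_i\mapsto0,$$
is a quasi-isomorphism. We use it to identify $H^*(F)$ with $H$, an evenly graded Poincaré duality algebra.

Our DG algebras are graded commutative and non-negatively graded, with $\mathbb Q$ in degree zero. A *KS-extension* is a relative Sullivan algebra. We need four textbook facts; for the first three see [Fé-Ha-Th, §§12, 14, 15, 17].

**(a)** The pushout of a quasi-isomorphism along a KS-extension is a quasi-isomorphism.

**(b)** A formal Sullivan algebra $M$ admits a DG algebra map $M\to(H(M),0)$ that induces the identity on cohomology.

**(c)** A fibration over a formal space $B$ is modelled by a KS-extension
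$$A\longrightarrow M=(A\otimes\Lambda V,D)\xrightarrow{\ q\ }(\Lambda V,d),\qquad A=(H^*(B),0).$$
Here $M$ is a model of $E$, $\Lambda V$ is the minimal model of $F$, and the two maps induce $p^*$ and $j^*$. Conversely, every such extension of $\Lambda(u)=H^*(S^{2n+1})$, $n\ge1$, models a fibration $F\to E\to S^{2n+1}$.

**(d)** (Leray–Hirsch) Homogeneous classes of $H^*(E)$ that restrict to a basis of $H^*(F)$ form a basis of $H^*(E)$ as an $H^*(B)$-module.

Two later works bear on Lupton's theorem. Amann and Kapovitch [Am-Ka] showed that, for a formal elliptic fibre whose cohomology has no derivations of negative degree, $E$ is formal if and only if $B$ is. A recent preprint of Ma [Ma] gives a proof of Conjecture 1.1 itself, by reduction to positive characteristic. We use neither result. The sources of the ideas that we do use are given before each proof.

We write $A^+$ for the elements of positive degree in $A$, and $\Lambda^{\ge k}V$ for the span of the monomials of length at least $k$. All chosen elements are homogeneous.

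## §2 — Two Preliminary Lemmas

The first lemma is a standard comparison principle.

**2.1 Lemma.** *Let $A$ be a DG algebra with zero differential. Let $\phi:M\to N$ be a map of non-negatively graded DG $A$-modules, both free as graded $A$-modules. If $M/A^+M\to N/A^+N$ is a quasi-isomorphism, then so is $\phi$.*

*Proof.* Filter $M$ by the subcomplexes $A^{\ge k}M$. By freeness, the successive quotients are the complexes $A^k\otimes(M/A^+M)$. The same holds for $N$, so $\phi$ is a quasi-isomorphism on each quotient. The filtrations are finite in each degree, and the five lemma gives the result. $\square$

The second is Meier's reduction to odd spheres [Me], with the usual argument by derivations.

**2.2 Lemma.** *Let $F$ be positively elliptic. If some fibration $F\to E\to B$ is not TNCZ, then some fibration $F\to E'\to S^{2n+1}$ is not TNCZ.*

*Proof.* Let $d_r$, $r\ge 2$, be the first non-zero differential in the Serre spectral sequence. It is a derivation of $H^*(B)\otimes H$ that vanishes on $H^*(B)$, so it is non-zero on $H$. Write $d_r(h)=\sum_i b_i\otimes\theta_i(h)$, with $\{b_i\}$ a basis of $H^r(B)$. One of the $\theta_i$ is a non-zero derivation $\theta$ of $H$, of degree $1-r$. Since $H$ is evenly graded, $r=2n+1$ with $n\geq1$.

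Lift $\theta$ to a derivation $\Theta$ of $\mathbb Q[x]$. Then $\Theta f_i=\sum_k a_{ik}f_k$ for some polynomials $a_{ik}$. Setting $\Theta y_i=\sum_k a_{ik}y_k$ extends $\Theta$ to a derivation of $\Lambda V$ that commutes with $d$. Hence $(\Lambda(u)\otimes\Lambda V,\ d+u\Theta)$, with $|u|=r$, is a KS-extension of $\Lambda(u)$. By (c), it models a fibration over $S^{r}$ with fibre $F$. If $z+uz'$ is a cocycle, with $z,z'\in\Lambda V$, then $dz=0$ and $\Theta z=dz'$. So the image of $j^*$ lies in $\ker\theta\ne H$. $\square$

## §3 — Formality of the Total Space

The first proposition adapts the familiar fact that a flat deformation of a complete intersection is obtained by perturbing its equations. The algebra $K$ in the proof is a pure model in the sense of Thomas [Th₁]. We build it directly from $H^*(E)$, so the given model never has to be modified.

**3.1 Proposition.** *Let $F\to E\to B$ be a TNCZ fibration, with $F$ positively elliptic and $B$ formal. Then $E$ is formal.*

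*Proof.* Take $A\to M\xrightarrow{q}\Lambda V$ as in (c), and put $R=H(M)$. Choose cocycles $\xi_i\in M$ with $q^*[\xi_i]=[x_i]$. By (d), $R$ is a free $A$-module on certain monomials in the $[\xi_i]$, and $q^*$ induces $R/A^+R\cong H$.

The class $[f_i(\xi)]$ lies in $\ker q^*=A^+R$, so it is a polynomial in $[\xi_1],\dots,[\xi_m]$ with coefficients in $A^+$. Subtracting this polynomial from $f_i$ gives $g_i\in A[x]$ such that
$$g_i\equiv f_i \pmod{A^+[x]},\qquad g_i(\xi)=D\eta_i\ \text{ for some }\eta_i\in M.$$
Let $K=A[x]\otimes\Lambda(y)$, with differential zero on $A[x]$ and sending $y_i$ to $g_i$. We have maps of DG $A$-algebras
$$M\xleftarrow{\ \phi\ }K\xrightarrow{\ \psi\ }(R,0),$$
$$\phi(x_i)=\xi_i,\quad\phi(y_i)=\eta_i,\qquad\psi(x_i)=[\xi_i],\quad\psi(y_i)=0.$$
All three algebras are free $A$-modules. Modulo $A^+$, the map $\psi$ becomes $\rho$. The map $\phi$ becomes an endomorphism of $(\Lambda V,d)$ that fixes the generators $[x_i]$ of its cohomology, and hence induces the identity. By Lemma 2.1, both $\phi$ and $\psi$ are quasi-isomorphisms. So $E$ is formal. $\square$

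For the converse, we recover the fibre from the total space. The calculation is an instance of the Eilenberg–Moore description of the fibre of a formal map (cf. [Vi], [Th₂], [Li]). A related phenomenon over the circle is the restriction that formality places on Jordan blocks of the monodromy [Pa-Su].

**3.2 Proposition.** *Let $F\to E\to S^{2n+1}$ be a fibration with $H^*(F)$ finite-dimensional. If $E$ is formal, then $j^*$ is surjective.*

*Proof.* Take $\Lambda(u)\to M\xrightarrow{q}\Lambda V$ as in (c). Put $R=H(M)$ and $a=[u]\in R$. As $M$ is a formal Sullivan algebra, (b) gives $\psi:M\to R$ inducing the identity; in particular $\psi(u)=a$. Adjoin a polynomial variable $t$ of degree $2n$ to $M$ and to $R$, with differential $u$ and $a$ respectively. This gives DG algebra maps
$$\Lambda V\longleftarrow M[t]\longrightarrow R[t],$$
which extend $q$ by $t\mapsto0$ and $\psi$ by $t\mapsto t$. Both are quasi-isomorphisms by (a). Indeed, the first is the pushout of $\Lambda(u,t)\xrightarrow{\simeq}\mathbb Q$ along $\Lambda(u,t)\to M[t]$, and the second is the pushout of $\psi$ along $M\to M[t]$. They identify $j^*$ with the natural map $R\to H(R[t])$.

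The differential of $R[t]$ sends $t^kz$ to $k\,t^{k-1}az$, for $z\in R$. Therefore
$$H^*(F)\ \cong\ H(R[t])\ =\ \frac{R}{aR}\ \oplus\ \bigoplus_{k\ge1}\ t^k\cdot\frac{\operatorname{Ann}(a)}{aR}.$$
The left side is finite-dimensional, while the right side contains infinitely many copies of $\operatorname{Ann}(a)/aR$. So this quotient is zero, and $j^*$ is the surjection $R\to R/aR$. $\square$

We can now assemble the main theorem.

**3.3 Theorem** ([Lu, Th. 3.4]). *For a positively elliptic space $F$, the following conditions are equivalent.*

1. *Every fibration with fibre $F$ is TNCZ.*
2. *Every fibration with fibre $F$ and formal base has formal total space.*
3. *Every fibration with fibre $F$ and base $S^{2n+1}$, $n\ge1$, has formal total space.*

*Proof.* Proposition 3.1 gives (1) ⇒ (2), and (3) is a special case of (2). If (3) holds, then by Proposition 3.2 all fibrations with fibre $F$ over odd spheres are TNCZ. Lemma 2.2 then gives (1). $\square$

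## §4 — Numerical Invariants over a Wedge of Odd Spheres

The Toomer invariant $\mathrm e_0(X)$ is the supremum of the $k$ for which the minimal model of $X$ has a non-exact cocycle of word length at least $k$. It is related to rational category and rational cone-length by
$$\mathrm e_0(X)\le\mathrm{cat}_0(X)\le\mathrm{cl}_0(X).$$
By Cornea [Co], $\mathrm{cl}_0(X)\le k$ if $X$ has a DG algebra model $C$ with $(C^+)^{k+1}=0$. For a formal space, all three invariants equal the rational cup-length, and the common value is written $\mathrm{nil}_0$.

In this section $F\to E\to B$ is a fibration, not assumed TNCZ, with $F$ positively elliptic and $B$ a non-trivial wedge of odd spheres. Put $\ell=\mathrm{nil}_0(F)$. In $A=H^*(B)$, the ideal $A^+$ has zero products and a basis $b_1,b_2,\dots$ of odd-degree elements. So the differential of the model $M$ in (c) has the form
$$Dz=dz+\sum_i b_i\,\Theta_i z\qquad(z\in\Lambda V),$$
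where $\Theta_i$ is a derivation of negative even degree $1-|b_i|$ that commutes with $d$. Let $\theta_i$ be the induced derivation of $H$, and set
$$C=\Big(A\otimes H,\ \sum_i b_i\theta_i\Big).$$
This is the small model used in [Lu]. Lemma 2.1 shortens its verification.

**4.1 Lemma.** *The map $1\otimes\rho:M\to C$ is a quasi-isomorphism of DG algebras, and each $\Theta_i$ preserves $\Lambda^+V$.*

*Proof.* The maps $\rho\Theta_i$ and $\theta_i\rho$ are derivations along $\rho$. They agree on the even generators, which are cocycles. They vanish on the odd generators, by parity. Hence they are equal, so $1\otimes\rho$ commutes with the differentials and Lemma 2.1 applies.

Suppose that $z\in\Lambda^+V$ and $\Theta_iz=c\in\mathbb Q$. Then $h=\rho(z)$ satisfies $\theta_ih=c$. Take $k\ge0$ maximal with $h^k\ne0$. Now $0=\theta_i(h^{k+1})=(k+1)c\,h^k$, so $c=0$. $\square$

The lower bound in [Lu, Prop. 4.6] comes from a cocycle built by successive corrections. We obtain a cocycle in one step from the universal property of a free Lie algebra. The use of Lie algebra cochains to model a fibration is standard (cf. [Ta]).

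**4.2 Proposition.** $\mathrm e_0(E)\ge\ell+1$.

*Proof.* Choose a monomial $\alpha\in\mathbb Q[x]$ of length $\ell$ with $\omega=\rho(\alpha)\ne0$. Since $\omega H^+=0$, Poincaré duality places $\omega$ in the top degree of $H$. As $\theta_1$ lowers degree, $\omega\notin\theta_1(H)$. So the cocycle $b_1\omega\in C$ is not exact. We lift it to a cocycle of length at least $\ell+1$ in the minimal model of $E$.

Let $L$ be the free Lie algebra on generators $\lambda_i$ of even degrees $1-|b_i|$, acting on $\Lambda V$ by $\lambda_i\mapsto\Theta_i$. Add a basis of $[L,L]$ to the generators to obtain an ordered basis $\{\lambda_s\}$ of $L$. Let $W$ have basis $\{w_s\}$, with $|w_s|=1-|\lambda_s|$. The Chevalley–Eilenberg algebra of this action is $N=\Lambda W\otimes\Lambda V$, with differential $\delta$ given by
$$\sum_s\delta w_s\otimes\lambda_s=-\sum_{r<s}w_rw_s\otimes[\lambda_r,\lambda_s],\qquad \delta z=dz+\sum_s w_s\,(\lambda_s\cdot z).$$
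Since $L$ is free, $H^1(L)$ is dual to the span of the generators and $H^{\ge2}(L)=0$ [We, §7.2]. So the map $\Lambda W\to A$ that sends $w_i$ to $b_i$, and the other $w_s$ to zero, is a quasi-isomorphism. By (a), so is its pushout $N\to M$. Lemma 4.1 shows that $\delta$ is decomposable. Thus $N$ is the minimal model of $E$.

By Lemma 4.1 again, the $d$-cocycles in $\Lambda^{\ge\ell}V$ form an $L$-module $Z$, and $\alpha\in Z$. The assignments $\lambda_1\mapsto(\alpha,\lambda_1)$ and $\lambda_i\mapsto(0,\lambda_i)$, for the other generators, extend to a Lie algebra map $L\to Z\rtimes L$. Its first component $c:L\to Z$ satisfies
$$c([\lambda,\mu])=\lambda\cdot c(\mu)-\mu\cdot c(\lambda).$$
Put $\gamma=\sum_s w_s\,c(\lambda_s)\in\Lambda^{\ge\ell+1}(W\oplus V)$. The sum is finite, because each term has degree $|b_1|+|\alpha|$. Then
$$\delta\gamma=\sum_{r<s}w_rw_s\Big(\lambda_r\cdot c(\lambda_s)-\lambda_s\cdot c(\lambda_r)-c([\lambda_r,\lambda_s])\Big)=0.$$
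The image of $\gamma$ in $C$ is $b_1\omega$, so $\gamma$ is not exact. $\square$

**4.3 Theorem** ([Lu, Th. 4.7]). *If $F\to E\to B$ is a fibration with $F$ positively elliptic and $B$ a non-trivial wedge of odd spheres, then*
$$\mathrm e_0(E)=\mathrm{cat}_0(E)=\mathrm{cl}_0(E)=\mathrm{nil}_0(F)+1.$$

*Proof.* Since $(A^+)^2=0$ and $(H^+)^{\ell+1}=0$, we have $(C^+)^{\ell+2}=0$. Lemma 4.1 and Proposition 4.2 now give $\ell+1\le\mathrm e_0(E)\le\mathrm{cat}_0(E)\le\mathrm{cl}_0(E)\le\ell+1$. $\square$

## §5 — Discussion

**5.1 Comparison with other proofs.** Proposition 3.1 takes the place of Propositions 3.1 and 3.2 of [Lu]. Those construct a filtered model by a double induction, and then use a further induction to show that its cohomology is concentrated in lower degree zero. Proposition 3.2 takes the place of Lemma 2.1 and Proposition 3.3 of [Lu], together with the two results on which they rest: Halperin's theorem that $D$ is decomposable, and the criterion of [D-G-M-S].

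Ma's theorem [Ma] offers another route to Theorem 3.3, since it asserts that condition (1) always holds. That route still needs the implication (1) ⇒ (2), and it uses a proof of the whole conjecture where we use Lemma 2.2 and Proposition 3.2. Granting Ma's theorem, Proposition 3.1 shows that every fibration with positively elliptic fibre and formal base has formal total space.

**5.2 The hypotheses.** The proof of Proposition 3.1 uses only that $dx_i=0$, that each $dy_j$ lies in $\Lambda(x)$, and that $\rho$ is a quasi-isomorphism. The parities and the numbers of the generators play no part. Every formal elliptic space has a model of this kind [Fé-Ha], so the same proof gives [Lu, Prop. 3.2] in full.

Proposition 3.2 is stronger than [Lu, Prop. 3.3], as it requires neither ellipticity nor formality of the fibre. The path fibration $\Omega S^3\to PS^3\to S^3$ shows that finite-dimensionality cannot be dropped. The Hopf fibration $S^3\to S^7\to S^4$ shows that the sphere must be odd.
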